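\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{{\bf E}}
\def\R{{\bf R}}
\def\Var{{\rm Var}}
\def\ep{\varepsilon}

\begin{document}

\title{A SHORT PROOF OF THE ENTROPIC \\ BERRY-ESSEEN BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the bounds of Bobkov, Chistyakov and G\"otze on
the normal approximation, in total variation and in relative entropy, of
sums of independent random variables with finite entropies.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Consider a sum $S_n = X_1 + \dots + X_n$ of independent centered random
variables with variances $\sigma_k^2 > 0$, scaled so that
$\sigma_1^2 + \dots + \sigma_n^2 = 1$. The summands may have different laws.
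Denote by $F_n$ the distribution function of $S_n$, by $\Phi$ and $\varphi$
the standard normal distribution function and density, and by
$$
L_s = \sum_{k=1}^n \E\,|X_k|^s
$$
the Lyapunov coefficients. Cauchy's inequality gives $L_3^2 \leq L_4$.
Throughout, $C$ stands for positive absolute constants, which may change
from place to place, and integrals without limits are taken over $\R$.

According to the Berry-Esseen theorem, $\sup_x |F_n(x) - \Phi(x)| \leq CL_3$.
To pass to stronger distances, one has to keep the summands away from
discrete laws. For a random variable $X$ with density $p$, variance
$\sigma^2$ and entropy $h(X) = -\int p \log p\,dx$, this can be done by
bounding the entropic distance to normality
$$
D(X) = \tfrac12 \log(2\pi e \sigma^2) - h(X).
$$
It is non-negative, does not change under invertible affine maps, and equals
$\int p \log (p/\varphi)\,dx$ when $X$ has mean zero and variance one.

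The next two theorems are due to Bobkov, Chistyakov and G\"otze [B-C-G3],
and the aim of this note is to simplify their proof. We write $p_n$ for the
density of $S_n$, so that $\|F_n - \Phi\|_{\rm TV} = \int |p_n - \varphi|\,dx$.

\begin{theorem}
If $L_3 < \infty$ and $D(X_k) \leq D < \infty$ for all $k$, then
$$
\|F_n - \Phi\|_{\rm TV} \leq C e^{24 D} L_3.
$$
\end{theorem}

For identically distributed summands, convergence in total variation was
characterized by Prokhorov [P], and the rate $n^{-1/2}$ was found by
Sirazhdinov and Mamatov [S-M]. For general summands, Dung and Thao [D-T]
have given a short argument by Stein's method, under the stronger hypothesis
that the standardized Fisher informations are bounded.

\begin{theorem}
If $L_4 < \infty$ and $D(X_k) \leq D < \infty$ for all $k$, then
$$
D(S_n) \leq C e^{49 D} L_4.
$$
\end{theorem}

In the i.i.d.\ case this gives the rate $1/n$ in Barron's entropic central
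limit theorem [Ba]. That rate was obtained under a Poincar\'e inequality in
[A-B-B-N] and [J-B], and under moment assumptions in [B-C-G2].

It is also shown in [B-C-G3] that the dependence on $D$ disappears in a
logarithmic range. We prove this refinement directly, and deduce the two
theorems from it.

\begin{theorem}
Suppose that $L_3 < \infty$ and $D(X_k) \leq D$ for all $k$, where
\begin{equation}
D \leq \frac{1}{24} \log \frac{1}{L_3}. \tag{1.1}
\end{equation}
Then $\|F_n - \Phi\|_{\rm TV} \leq CL_3$ and $D(S_n) \leq CL_4$.
\end{theorem}

Since (1.1) follows from $D \leq \frac{1}{48} \log \frac{1}{L_4}$, this
covers Theorems 11.2 and 12.3 of [B-C-G3] with the same ranges of $D$.
(Numbering refers to the arXiv version of that paper, where the factor in
Theorem 1.2 is $e^{62D}$.)

The outline of the argument comes from [B-C-G3]: group the summands, remove a
small part of $p_n$ in the manner of Prokhorov, and compare the rest with
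an Edgeworth correction by Plancherel's formula. The simplification lies
mainly in the second step. In [B-C-G3] the sum is cut into a growing number
$N$ of blocks, and the density of each block is split at a median level.
This requires estimates for the entropies, variances and characteristic
functions of the pieces, which are then carried through an expansion into
$2^N$ convolutions.

Here we use nine blocks. At high frequencies the characteristic function of
a block is at most $e^{-2\lambda}$, where $\lambda$ is of the order of a
power of $1/L_3$. Hence other blocks may be truncated as high as
$e^\lambda \varphi$. By Markov's inequality, the mass above that level is at
most $(D+3)/\lambda$, and a convolution of five such remainders is
negligible. The pieces need no normalization, and no lower bounds on their
variances or Cram\'er-type bounds for them are required. Nor do we have to
compare the entropies of $p_n$ and of its modification.

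Apart from standard analysis, the only result used without proof is the
Shannon-Stam entropy power inequality
$e^{2h(X+Y)} \geq e^{2h(X)} + e^{2h(Y)}$ for independent $X$ and $Y$ with
finite variances and entropies (cf.\ [D-C-T]). As
$e^{2h(X)} = 2\pi e\, \Var(X)\, e^{-2D(X)}$, it shows that
\begin{equation}
D\Big(\sum_{k \in I} X_k\Big) \leq \max_k D(X_k)
\quad \text{for every non-empty } I \subset \{1,\dots,n\}. \tag{1.2}
\end{equation}

\vskip4mm
{\it Contents}

\vskip2mm
1. Introduction.

2. A general bound on the entropic distance.

3. Entropy and the modulus of characteristic functions.

4. Approximation of characteristic functions near the origin.

5. Nine blocks and their truncation.

6. Weighted $L^2$-bounds for the modified density.

7. Proof of Theorems 1.1--1.2 and their refinement.

\section{{\bf A General Bound on the Entropic Distance}}

We write $\hat u(t) = \int e^{itx} u(x)\,dx$ and $g(t) = e^{-t^2/2}$. For
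real $\alpha$, the third order Edgeworth correction and its Fourier
transform are
$$
\varphi_\alpha(x) = \varphi(x)\Big(1 + \alpha\,\frac{x^3 - 3x}{6}\Big),
\qquad
g_\alpha(t) = g(t)\Big(1 + \alpha\,\frac{(it)^3}{6}\Big).
$$
Put
$$
\psi(y) = |y| \log(1 + |y|), \qquad
J(u) = \int \psi\Big(\frac{u}{\varphi}\Big)\varphi\,dx
     = \int |u| \log\Big(1 + \frac{|u|}{\varphi}\Big)dx.
$$
The function $\psi$ is even and convex, with $\psi(y) \leq y^2$ and
$\psi(3y) \leq 9\psi(y)$. It was used by Bobkov [Bo] to characterize
convergence in relative entropy; see also [B-C-G4, Section 6]. The following
bound takes the place of Propositions 3.1 and 9.1 in [B-C-G3].

\begin{proposition}
If $X$ has mean zero, variance one, and density
$p = \varphi_\alpha + r + b$ with $b \geq 0$, then
$$
D(X) \leq C \Big(\alpha^2 + \int x^2 (|r| + b)\,dx + \int r^2\,dx +
\int \psi(b)\,dx\Big).
$$
\end{proposition}

\begin{proof}
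For all $y \geq -1$,
$$
(1+y)\log(1+y) - y \leq 2\psi(y).
$$
Indeed, since $\log(1+y) \leq y$, the left-hand side is at most $\psi(y)$
for $y \geq 0$, and at most $y^2 \leq 2\psi(y)$ for $-1 \leq y \leq 0$.
Taking $y = (p - \varphi)/\varphi$ and integrating against $\varphi$, we get
$D(X) \leq 2J(p - \varphi)$. Since
$\psi(y_1 + y_2 + y_3) \leq \psi(3\max_i |y_i|) \leq 9\sum_i \psi(y_i)$,
it follows that
$$
D(X) \leq 18\,\big(J(\varphi_\alpha - \varphi) + J(r) + J(b)\big).
$$
Here $J(\varphi_\alpha - \varphi) \leq
\int (\varphi_\alpha - \varphi)^2/\varphi\,dx = \alpha^2/6$. For the other
two terms, the inequality $1 + |u|/\varphi \leq e^{x^2/2}(1 + |u|)^3$ gives
$$
J(u) \leq \frac12 \int x^2 |u|\,dx + 3 \int \psi(u)\,dx.
$$
Apply this to $u = r$ and $u = b$, and use $\psi(r) \leq r^2$.
\end{proof}

\section{{\bf Entropy and the Modulus of Characteristic Functions}}

If $|\E\,e^{itX}|$ is close to 1, then $X$ is concentrated near an
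arithmetic progression, and its entropy has to be small. Estimates of this
kind appear in [C-C-L-L-V, Appendix A] and in [B-C-G1]. The one below is
used in [B-C-G3] with $e^{-4D(X)}$ in place of $e^{-2D(X)}$. We obtain it
from Jensen's inequality, as in the Gibbs variational principle.

\begin{proposition}
If $X$ has variance $\sigma^2$ and $D(X) < \infty$, then for all real $t$,
$$
|\E\,e^{itX}| \leq 1 - (\pi e)^{-2}\, e^{-2D(X)} \min\{1, \sigma^2 t^2\}.
$$
\end{proposition}

\begin{proof}
We may take $\E X = 0$, $\sigma = 1$ and $t > 0$. Since $X$ has a density
$p$, the number $\delta = 1 - |\E\,e^{itX}|$ is positive. Let $\theta$ be
such that $\E \cos(tX - \theta) = |\E\,e^{itX}|$, and put
$W(x) = (1 - \cos(tx - \theta))/\delta$. Then $\E\,W(X) = 1$, and by
Jensen's inequality,
$$
e^{-D(X) - 1} = \exp\Big\{\E \log \frac{\varphi(X)\,e^{-W(X)}}{p(X)}\Big\}
\leq \int \varphi\, e^{-W} dx
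= \int_{-\pi}^{\pi} e^{-(1 - \cos y)/\delta}\, Q(y)\,dy,
$$
where $Q(y) = \frac1t \sum_{k \in {\bf Z}}
\varphi\big(\frac{y + \theta + 2\pi k}{t}\big)$. As $\varphi$ is unimodal,
the sum of its values along a progression with step $d$ is at most
$\varphi(0) + 1/d$. Hence
$$
Q(y) \leq \frac{1}{t\sqrt{2\pi}} + \frac{1}{2\pi}
\leq \frac{\sqrt{2/\pi}}{\min\{1,t\}}.
$$
Using $1 - \cos y \geq 2y^2/\pi^2$ for $|y| \leq \pi$, we conclude that
$$
e^{-D(X) - 1} \leq \frac{\sqrt{2/\pi}}{\min\{1,t\}}
\int e^{-2y^2/(\pi^2 \delta)}\,dy = \frac{\pi \sqrt{\delta}}{\min\{1,t\}},
$$
which is the required lower bound on $\delta$.
\end{proof}

\section{{\bf Approximation of Characteristic Functions near the Origin}}

From now on, $f_n$ is the characteristic function of $S_n$, and
$$
T = L_3^{-1/3}, \qquad \alpha = \sum_{k=1}^n \E X_k^3.
$$
Thus $\sigma_k \leq 1/T$ for all $k$, and $|\alpha| \leq L_3$. To handle a
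function together with its first three derivatives, we put
$$
[u](t) = \max_{0 \leq m \leq 3} |u^{(m)}(t)|.
$$
By Leibniz' rule, $[uv] \leq 8\,[u]\,[v]$ pointwise. The next estimate is
classical (cf.\ [B-RR]); we include the usual proof.

\begin{lemma}
Let $L_3 \leq 1$. In the interval $|t| \leq T$ we have
$[f_n - g] \leq C L_3\, e^{-t^2/4}$ and, if $L_4$ is finite,
$[f_n - g_\alpha] \leq C L_4\, e^{-t^2/4}$.
\end{lemma}

\begin{proof}
In this interval the characteristic functions $v_k$ of $X_k$ satisfy
$|v_k(t) - 1| \leq \sigma_k^2 t^2/2 \leq 1/2$. So, with the principal branch
of the logarithm,
$$
f_n = g\,e^R, \qquad R(t) = \frac{t^2}{2} + \sum_{k=1}^n \log v_k(t),
$$
where $R(0) = R'(0) = R''(0) = 0$ and $R'''(0) = i^3 \alpha$.

Let $s = 3$ or $s = 4$, with $L_s$ finite. The derivative $(\log v_k)^{(s)}$
is a fixed linear combination of products $\prod_l (v_k^{(m_l)}/v_k)$ with
$m_l \geq 1$ and $\sum_l m_l = s$. Since $|v_k| \geq 1/2$ and
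$|v_k^{(m)}| \leq (\E\,|X_k|^s)^{m/s}$, we get $|R^{(s)}| \leq CL_s$.
Putting $R_1(t) = R(t) - \alpha (it)^3/6$, we have by Taylor's formula
$$
[R] \leq C L_3 (1 + |t|)^3, \qquad [R_1] \leq C L_4 (1 + |t|)^4.
$$
In particular, $[R] \leq C$ for $|t| \leq T$. Therefore
$[e^R - 1] \leq C\,[R]$ and, in view of $(e^R - 1 - R)' = R'(e^R - 1)$, also
$[e^R - 1 - R] \leq C\,[R]^2$. Both claims now follow from the identities
$$
f_n - g = g\,(e^R - 1), \qquad f_n - g_\alpha = g\,(e^R - 1 - R) + g R_1,
$$
since $[g] \leq C(1 + |t|)^3 e^{-t^2/2}$ and $L_3^2 \leq L_4$.
\end{proof}

\section{{\bf Nine Blocks and their Truncation}}

In Sections 5 and 6 we work under the hypotheses of Theorem 1.3, and assume
in addition that $L_3 \leq 5^{-3}$. In terms of $T$, this means that
\begin{equation}
T \geq 5, \qquad D \leq \tfrac18 \log T. \tag{5.1}
\end{equation}
Errors of order $T^{-6} = L_3^2 \leq \min\{L_3, L_4\}$ will be acceptable.

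Put $n_0 = 0$, and for $j = 1,\dots,9$ let $n_j$ be the least $l$ such that
$\sigma_1^2 + \dots + \sigma_l^2 \geq j/9$. Then $S_n = V_1 + \dots + V_9$
with independent blocks $V_j = \sum_{n_{j-1} < k \leq n_j} X_k$. Since
$\sigma_k^2 \leq 1/25$, their variances $\tau_j^2$ satisfy
$$
\frac{1}{16} < \frac19 - \frac{1}{25} \leq \tau_j^2 \leq 1.
$$
Denote by $\rho_j$ the density of $V_j$, and set
$$
\lambda = \frac{T^{7/4}}{32\,(\pi e)^2}.
$$

\begin{lemma}
For $j = 1,\dots,9$,

\vskip1mm
$a)$ \ $\E\,|V_j|^3 \leq 3$;

\vskip1mm
$b)$ \ $J(\rho_j) \leq D + 3$;

\vskip1mm
$c)$ \ $|\hat\rho_j(t)| \leq e^{-2\lambda}$ whenever $|t| \geq T$.
\end{lemma}

\begin{proof}
$a)$ This is a simple case of Rosenthal's inequality. The function
$\chi(x) = x|x|$ satisfies $|\chi(y + x) - \chi(y)| \leq 2|y||x| + x^2$.
Summing over the indices $k$ of the block, and using independence together
with $\E X_k = 0$ and $\E\,|V_j - X_k| \leq 1$, we get
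$$
\E\,|V_j|^3 = \sum_k \E\, X_k \big(\chi(V_j) - \chi(V_j - X_k)\big)
\leq \sum_k \big(2\sigma_k^2 + \E\,|X_k|^3\big) \leq 3.
$$

$b)$ Since $\rho_j \log(1 + \varphi/\rho_j) \leq \varphi$, we have, by (1.2),
$$
J(\rho_j) \leq 1 + \int \rho_j \log \frac{\rho_j}{\varphi}\,dx
= 1 + D(V_j) + \log\frac{1}{\tau_j} + \frac{\tau_j^2 - 1}{2}
\leq 1 + D + \log 4.
$$

$c)$ If $|t| \geq T$, then $\min\{1, \sigma_k^2 t^2\} \geq \sigma_k^2 T^2$,
because $\sigma_k T \leq 1$. Also $e^{-2D} \geq T^{-1/4}$, by (5.1). Hence
Proposition 3.1 gives
$|\E\,e^{itX_k}| \leq \exp\{-32 \lambda \sigma_k^2\}$. Multiply these bounds
over the block and use $\tau_j^2 \geq 1/16$.
\end{proof}

We now use the standard fact that a bound on relative entropy allows one to
truncate the likelihood ratio at an exponential level. For $j = 1,\dots,5$,
write
$$
\rho_j = a_j + b_j, \qquad
b_j = \rho_j\, 1_{\{\rho_j > e^\lambda \varphi\}},
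$$
so that $0 \leq a_j \leq e^\lambda \varphi$. Where $b_j > 0$, we have
$\log(1 + \rho_j/\varphi) \geq \lambda$. Thus, by Lemma 5.1 $b)$,
\begin{equation}
\int b_j\,dx \leq \ep, \qquad \text{where } \ \ep = \frac{D+3}{\lambda}.
\tag{5.2}
\end{equation}
By (5.1),
\begin{equation}
\ep^4 \leq C\,T^{-7} \log^4 T \leq C\,T^{-13/2}. \tag{5.3}
\end{equation}
The part to be removed from $p_n = \rho_1 * \dots * \rho_9$ is
$$
b = b_1 * \dots * b_5 * w, \qquad \text{where } \
w = \rho_6 * \rho_7 * \rho_8 * \rho_9.
$$
Five factors $b_j$ are taken so that one of them may absorb a weight or a
logarithm, while the other four contribute $\ep^4$.

\begin{proposition}
We have
$$
\int (1 + |x|^3)\, b\,dx \leq C\,T^{-13/2}, \qquad
\int \psi(b)\,dx \leq C\,T^{-6}.
$$
\end{proposition}

\begin{proof}
Write the first integral as an integral over $\R^9$, and use
$$
1 + |x_1 + \dots + x_9|^3 \leq 1 + 81\,(|x_1|^3 + \dots + |x_9|^3).
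$$
Each of the ten resulting integrals is a product of nine one-dimensional
ones. At most one of these carries the weight $|x|^3$, and it does not
exceed 3, by Lemma 5.1 $a)$. All the others are at most 1, and at least four
of them are at most $\ep$, by (5.2). So the first bound follows from (5.3).

Next, write $b = b_1 * u$ with $u = b_2 * \dots * b_5 * w$. Then $u \geq 0$
and $\int u\,dx \leq \min\{1, \ep^4\}$. Since $\psi$ is convex and
$\psi(0) = 0$, Jensen's inequality applies to the sub-probability density
$u$, and gives $\psi(b) \leq \psi(b_1) * u$. As $b_1 \leq \rho_1$ and
$\varphi \leq 1$,
$$
\int \psi(b)\,dx \leq \ep^4 \int \psi(b_1)\,dx \leq \ep^4 J(\rho_1)
\leq \ep^4 (D+3).
$$
By (5.1) and (5.3), this is at most $C\,T^{-6}$.
\end{proof}

\section{{\bf Weighted $L^2$-Bounds for the Modified Density}}

Let $\widetilde p_n = p_n - b$, without renormalization, and let
$\widetilde f_n = f_n - \hat b$ be its Fourier transform. We compare
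$\widetilde p_n$ with $\varphi$ and $\varphi_\alpha$ in the norm
$$
\|u\|_* = \Big(\int (1 + x^6)\,u^2\,dx\Big)^{1/2}.
$$
Whenever $(1 + |x|^3)\,u$ is integrable, Cauchy's inequality and
Plancherel's formula give
\begin{equation}
\int (1 + x^2)\,|u|\,dx \leq C\,\|u\|_*, \qquad
\|u\|_*^2 \leq \int [\hat u]^2\,dt. \tag{6.1}
\end{equation}

\begin{proposition}
We have $\|\widetilde p_n - \varphi\|_* \leq CL_3$ and, if $L_4$ is finite,
$\|\widetilde p_n - \varphi_\alpha\|_* \leq CL_4$.
\end{proposition}

\begin{proof}
By (6.1), it is enough to bound the $L^2$-norms of $[\widetilde f_n - g]$
and $[\widetilde f_n - g_\alpha]$.

First consider $|t| \leq T$. By Proposition 5.2,
$[\hat b] \leq C\,T^{-13/2}$, so the $L^2$-norm of $[\hat b]$ over this
interval is at most $C\,T^{-6}$. Together with Lemma 4.1, this shows that
the interval contributes at most $CL_3$ and $CL_4$, respectively.

Now consider $|t| \geq T$. As $|\alpha| \leq 1$, both $[g]$ and $[g_\alpha]$
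are bounded by $Ce^{-t^2/4}$, so their $L^2$-norms over this region are at
most $C\,T^{-6}$. It remains to show the same for $[\widetilde f_n]$. We
have $\widetilde p_n = q * w$, where
$$
q = \rho_1 * \dots * \rho_5 - b_1 * \dots * b_5
= \sum_{j=1}^5 b_1 * \dots * b_{j-1} * a_j * \rho_{j+1} * \dots * \rho_5.
$$
By Lemma 5.1 $a)$, all $[\hat\rho_j]$ and $[\hat b_j]$ are bounded by 3, and
therefore $[\hat q] \leq C \sum_j [\hat a_j]$. Since
$0 \leq a_j \leq e^\lambda \varphi$, for $0 \leq m \leq 3$ we have
$$
\|\hat a_j^{(m)}\|_2 = \sqrt{2\pi}\,\|x^m a_j\|_2 \leq C e^\lambda.
$$
Hence the $L^2$-norm of $[\hat q]$ over the whole line is at most
$Ce^\lambda$.

On the other hand, when
$\hat w = \hat\rho_6\, \hat\rho_7\, \hat\rho_8\, \hat\rho_9$ is
differentiated at most three times, every term retains an undifferentiated
factor. Thus $[\hat w] \leq Ce^{-2\lambda}$ for $|t| \geq T$, by
Lemma 5.1 $c)$. Since $[\widetilde f_n] \leq 8\,[\hat q]\,[\hat w]$, we
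obtain
\[
\Big(\int_{|t| \geq T} [\widetilde f_n]^2\,dt\Big)^{1/2}
\leq C e^{-\lambda} \leq C\,T^{-6}. \qedhere
\]
\end{proof}

\section{{\bf Proof of Theorems 1.1--1.2 and their Refinement}}

We shall use the a priori bounds
\begin{equation}
\|F_n - \Phi\|_{\rm TV} \leq 2, \qquad D(S_n) \leq D, \tag{7.1}
\end{equation}
the second of which is a case of (1.2).

\begin{proof}[Proof of Theorem 1.3]
If $L_3 > 5^{-3}$, then $L_4 > 5^{-6}$, while $D < 1$ by (1.1). In this case
both assertions follow from (7.1).

Let $L_3 \leq 5^{-3}$, so that Sections 5 and 6 apply. By (6.1) and
Propositions 5.2 and 6.1,
$$
\|F_n - \Phi\|_{\rm TV} \leq C\,\|\widetilde p_n - \varphi\|_* + \int b\,dx
\leq CL_3.
$$
For the second assertion we may suppose that $L_4$ is finite. Write
$p_n = \varphi_\alpha + r + b$ with $r = \widetilde p_n - \varphi_\alpha$.
By (6.1) and Proposition 6.1,
$$
\int x^2 |r|\,dx \leq CL_4, \qquad
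\|r\|_2 \leq \|\widetilde p_n - \varphi\|_* + C|\alpha| \leq CL_3.
$$
By Proposition 5.2, both $\int x^2 b\,dx$ and $\int \psi(b)\,dx$ are at most
$CL_3^2$. Since also $\alpha^2 \leq L_3^2$, Proposition 2.1 yields
$D(S_n) \leq C(L_3^2 + L_4) \leq CL_4$.
\end{proof}

\begin{proof}[Proof of Theorems 1.1 and 1.2]
If (1.1) holds, apply Theorem 1.3. Otherwise $e^{24D} L_3 > 1$, and hence
$e^{48D} L_4 > 1$. Then (7.1) gives
\[
\|F_n - \Phi\|_{\rm TV} \leq 2e^{24D} L_3, \qquad
D(S_n) \leq D\,e^{48D} L_4 \leq e^{49D} L_4. \qedhere
\]
\end{proof}

\end{document}
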